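\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\tcbuselibrary{breakable}
\newtcolorbox{mybox}[1]{colbacktitle=white,colback=white,coltitle=black,title={#1},fonttitle=\bfseries,left=2mm,right=2mm,breakable}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\view}{\operatorname{view}}

\title{Deterministic Online Conflict-Free Coloring of Intervals with $\log^{1+o(1)}n$ Colors,\\ and Online Pliable Index Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of points on a line is \emph{conflict-free} if every interval that contains a point contains one whose color is not repeated in that interval. If the points are messages, the sums of the color classes form a pliable index code for the receivers that miss an interval of messages. In the online problem the points arrive one at a time in arbitrary positions, each is colored permanently on arrival, and the coloring must be conflict-free at all times. For $n$ points, $\lfloor\log n\rfloor+1$ colors are necessary, while the best known deterministic algorithm, due to Chen et al., uses $O(\log^2 n)$ colors. We close this gap up to a factor of $\log^{o(1)}n$.
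\begin{itemize}
\item We give a deterministic polynomial time online algorithm that uses $\log n\cdot 2^{O(\sqrt{\log\log n})}$ colors. It needs only the relative order of the points, does not know $n$, and never recolors.
\item When each receiver requests $t$ messages, we obtain online linear codes of length $t\log n\cdot 2^{O(\sqrt{\log\log n})}$ over every field. Every code for this problem, even an offline nonlinear one, has length $\Omega(t\log(n/t))$.
\end{itemize}
\end{abstract}

\section{Introduction}
In pliable index coding (PICOD), introduced by Brahma and Fragouli \cite{BF}, a server broadcasts to receivers that each know some of its messages and will accept any message they lack. Krishnan, Mathew and Kalyanasundaram \cite{KMK} showed how to obtain such codes from conflict-free colorings, a notion due to Even et al.\ \cite{ELRS}. One colors the messages so that every receiver lacks exactly one message of some color, and then sends the sum of each color class. The constructions of \cite{BF,SF,KMK} see the whole instance in advance, and \cite{KMK} asks for simple deterministic algorithms for finding the colorings.

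When messages arrive over time, it is natural to fix the color of each message when it arrives, so that earlier messages are never re-encoded. This is \emph{online conflict-free coloring}. Its basic case is that of points on a line with respect to intervals, and here the power of deterministic algorithms is a long-standing open problem. Offline, $\lfloor\log n\rfloor+1$ colors are necessary and sufficient. Chen et al.\ \cite{Chen}, in work first presented in 2005, showed that a natural greedy rule can be forced to use $\Omega(\sqrt n)$ colors. They gave a deterministic online algorithm with $O(\log^2n)$ colors and left open the gap between $\log n$ and $\log^2n$; see also the survey \cite{Survey}.

The bound $O(\log n)$ has been reached in several easier models: by randomized algorithms against an oblivious adversary \cite{Chen,BCOS}, by deterministic algorithms that are told the final rank of each point \cite{BCS}, and by deterministic algorithms that may recolor $O(n)$ times \cite{BCOS}. To our knowledge, $O(\log^2n)$ has remained the best bound in the original model. We show that the correct exponent of $\log n$ in that model is $1$.

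The algorithm of \cite{Chen} sorts the points into $O(\log n)$ levels. A level keeps the points that extend a run at one of its ends, spends $O(\log n)$ colors on them, and passes at most half of its points upwards. We retain the idea of levels, but make each level pass on only a $2/q$ fraction of its points, where $q$ is a parameter. The cost of a level becomes a constant times the \emph{sum} of $\log n$ and the number of colors needed for $q^2$ points. The paper is organized as follows.

\begin{itemize}
\item Section \ref{sec:prelim} defines the online problem.
\item Section \ref{sec:pools} shows how to choose, in advance, a \emph{pool} of colors for a group of points that will be appended to a colored sequence (Lemma \ref{lem:pool}). However the group later uses its pool, enough colors remain available for the next group.
\item Section \ref{sec:chunks} gives an online procedure that cuts an arbitrary stream into such groups, called \emph{chunks}, and rejects only a $2/q$ fraction of the points (Lemma \ref{lem:split}).
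\item Section \ref{sec:main} colors each chunk recursively from its pool. This gives a recurrence (Theorem \ref{thm:rec}) and our main result, an algorithm with $\log n\cdot2^{O(\sqrt{\log\log n})}$ colors (Theorem \ref{thm:main}).
\item Section \ref{sec:trequest} derives online pliable index codes for any number $t$ of requests, together with a nearly matching converse (Theorem \ref{thm:picod}).
\end{itemize}

\textit{Notations:} We write $[k]$ for $\{1,\dots,k\}$, and all logarithms are to the base $2$. Following the literature on online coloring, $n$ denotes the number of points (that is, messages). Colors are positive integers.

\section{Online Conflict-Free Coloring of Intervals}
\label{sec:prelim}
We work with a standard strengthening of conflict-freeness.

\begin{definition}[Unique-maximum coloring]
A coloring of a finite set of points on the line is \emph{unique-maximum} if, in every interval containing at least one of the points, the largest color occurs exactly once.
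\end{definition}

\begin{definition}[Online algorithm]
An \emph{$(n,k)$-algorithm} is a deterministic algorithm that receives at most $n$ distinct points, one at a time. It is told only where each point lies relative to the earlier ones, and it must at once give the point a permanent color from $[k]$. After every arrival the coloring must be unique-maximum. We let $f(n)$ be the least $k$ for which an $(n,k)$-algorithm exists.
\end{definition}

The function $f$ is nondecreasing, and $f(n)\le n$ because all colors may be taken distinct. Since the algorithm is deterministic, the points may be chosen with full knowledge of the colors assigned so far.

\begin{observation}
\label{obs:union}
Suppose that the points are divided into groups, that each group has a unique-maximum coloring, and that different groups use disjoint sets of colors. Then the combined coloring is unique-maximum.
\end{observation}
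Indeed, the largest color in an interval belongs to only one group, and it occurs once among the points of that group in the interval.

\section{Pools of Colors}
\label{sec:pools}
Consider a sequence of points with a unique-maximum coloring. Let $S$ be the set of colors that occur as the maximum of some suffix. New points placed to the right of the sequence may safely use any colors outside $S$. Suppose that they draw their colors from a set $P$ disjoint from $S$, and that the largest color they use is $c$. The new set of suffix maxima is then contained in
\begin{equation}
\label{eq:update}
S[P,c]\triangleq\{j\in S:j>c\}\cup\{j\in P:j\le c\}.
\end{equation}
We will have no control over $c$, so we need to choose $P$ such that none of the sets $S[P,c]$ is much more crowded than $S$. We measure crowding as follows.

\begin{definition}[Potential of a set of colors]
Fix $k$. For $S\subseteq[k]$, put $h_{k+1}=0$ and, for $c=k,k-1,\dots,1$,
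\[
h_c=\begin{cases}h_{c+1}+1,&c\in S,\\ \max\{h_{c+1}-1,\,0\},&c\notin S.\end{cases}
\]
The \emph{potential} of $S$ is $\Phi(S)\triangleq\sum_{c=1}^k2^{h_c}$.
\end{definition}

\begin{example}
For $k=6$ and $S=\{4,5\}$ we have $(h_6,\dots,h_1)=(0,1,2,1,0,0)$, so $\Phi(S)=11$. A set consisting of $j$ consecutive colors has potential at least $2^j$, while a set with no two consecutive colors has potential at most $2k$.
\end{example}

Clearly $\Phi(\emptyset)=k$. By downward induction on $c$, enlarging $S$ cannot decrease any $h_c$, so $\Phi$ is monotone under inclusion. Exponential potentials were used for offline conflict-free list coloring in \cite{CSS}. The one above is designed to have the following property.

\begin{lemma}
\label{lem:pool}
Let $S\subseteq[k]$ and let $g\ge1$ be an integer with $k\ge 6g+29\log\Phi(S)$. Then one can efficiently find a set $P\subseteq[k]\setminus S$ of size $g$ such that
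\[
\Phi(S[P,c])\le\Phi(S)+2k\qquad\text{for every }c\in P.
\]
\end{lemma}
\begin{IEEEproof}
Write $\Phi=\Phi(S)$, $w_c=2^{h_c}$ and $T_c=w_1+\dots+w_c$. Call $c\in[k]$ \emph{good} if $c\notin S$ and $T_c\ge20w_c$.

We first count the good colors. In the recursion for $h$, each color in $S$ adds one and each other color subtracts at most one. Hence $2|S|-k\le h_1\le\log\Phi$, that is, $|S|\le(k+\log\Phi)/2$. If $c\ge2$ and $T_c<20w_c$, then $T_{c-1}<\frac{19}{20}T_c$. The sequence $T_c$ increases from $T_1\ge1$ to $T_k=\Phi$, so there are at most $\log\Phi/\log\frac{20}{19}\le14\log\Phi$ such colors. Allowing for $c=1$, the number of good colors is at least
\[
k-\frac{k+\log\Phi}{2}-14\log\Phi-1=\frac{k-29\log\Phi}{2}-1\ge3g-1.
\]
List the good colors in increasing order, and let $P$ consist of those in positions $1,4,\dots,3g-2$. Any two members of $P$ differ by at least $3$.

Now fix $c\in P$, and let $h'$ be the sequence associated with $S[P,c]$. We have $h'_j=h_j$ for $j>c$, and $h'_c=h_{c+1}+1\le h_c+2$. Consider $h'_{c-i}$ for $0\le i<c$.
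\begin{itemize}
\item Suppose that $h'$ vanishes at one of $c-1,\dots,c-i$. From there on it never exceeds $1$, because every upward step is followed by a downward step. So $h'_{c-i}\le1$.
\item Otherwise each of the $i$ steps from $c$ to $c-i$ changes $h'$ by exactly one, and at most $i/3$ of them go up. So $h'_{c-i}\le h_c+2-i/3$.
\end{itemize}
In both cases $2^{h'_{c-i}}\le4w_c2^{-i/3}+2$. Since $\sum_{i\ge0}2^{-i/3}<5$ and $c$ is good,
\[
\sum_{j\le c}2^{h'_j}\le20w_c+2k\le T_c+2k .
\]
Adding the unchanged terms with $j>c$ completes the proof.
\end{IEEEproof}

The increase in Lemma \ref{lem:pool} is additive. After $n$ updates the potential is therefore only $O(kn)$, and the hypothesis of the lemma continues to hold with $k=O(g+\log n)$.

\section{Cutting a Stream into Chunks}
\label{sec:chunks}
Lemma \ref{lem:pool} concerns groups of points appended at one end of a sequence. We now show that almost all points of an arbitrary stream can be arranged into such groups. No colors are involved in this section.

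Fix an integer $q\ge4$. The procedure below either \emph{keeps} or \emph{promotes} each arriving point. Promoted points are called \emph{walls}, and the open intervals into which the walls divide the line are called \emph{blocks}. Initially the whole line is one block. Blocks only ever split, so a later block that meets an earlier block is contained in it.

Each kept point joins a \emph{chunk}. A chunk is either a \emph{right chunk}, of class $(R,0)$ or $(R,1)$, or a \emph{left chunk}, of class $(L,0)$ or $(L,1)$. The class of a kept point is that of its chunk. A chunk is \emph{open} until it has $q^2$ points and \emph{closed} afterwards. Each block owns at most one open right chunk and at most one open left chunk. A kept point has \emph{weight} $1$ until it is \emph{marked}, and weight $q$ from then on.

\begin{mybox}{Split($q$)}
\textbf{To open a right chunk $C$ in a block $B$:}
\begin{itemize}
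\item Scan the kept points of $B$ from right to left, until their total weight is at least $q$ or none remain. The scanned points form the \emph{fringe} of $C$.
\item If weight $q$ was reached, the \emph{territory} of $C$ is the part of $B$ strictly to the right of the last point scanned. Otherwise the territory is $B$.
\item Choose $e\in\{0,1\}$ such that the territory contains no point of class $(R,e)$. The new chunk $C$ is empty, has class $(R,e)$, and is owned by $B$.
\end{itemize}
Left chunks are opened in the mirror-image way.

\medskip
\textbf{When a point $z$ arrives in a block $B$:}
\begin{itemize}
\item If $B$ owns no open right chunk, open one. If it owns no open left chunk, open one.
\item If $z$ lies in the territory of the open right chunk, keep $z$ and add it to that chunk. Failing that, if $z$ lies in the territory of the open left chunk, keep $z$ and add it to that chunk.
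\item If $z$ lies in neither territory, promote it. The part of $B$ to the right of $z$ takes over the open right chunk, and the part to the left takes over the open left chunk.
\item If a chunk now has $q^2$ points, close it and mark all points of its fringe.
\end{itemize}
\end{mybox}

The fringe and the territory of a chunk are fixed when it is opened, and the fringe has at most $q$ points. No wall is ever placed in the territory of an open chunk. It follows that, while a right chunk is open, its fringe and territory lie in the block that owns it, and its territory reaches the right end of that block. We also need the following fact.

\begin{observation}
\label{obs:closed}
Let a right chunk $C'$ be opened in the block $B'$, and let $C$ be a right chunk opened earlier. If $C$ ever has a point in the interval $B'$, then $C$ was already closed when $C'$ was opened.
\end{observation}
Indeed, $B'$ owned no open right chunk at that moment. Had $C$ been open, its territory would have been inside another block, and all points of $C$ lie in its territory.

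\begin{lemma}
\label{lem:split}
The choice of $e$ in Split$(q)$ is always possible. Moreover, the following hold.
\begin{enumerate}
\item[(i)] Let $C$ and $C'$ be right chunks of the same class, with $C$ opened first, and suppose that some block contains points of both. Then $C$ was closed when $C'$ was opened, and the points of $C$ in that block lie to the left of the territory of $C'$. The mirror statement holds for left chunks.
\item[(ii)] Of the first $N$ points, at most $2N/q$ are promoted.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Suppose that a right chunk is being opened in $B$, with territory $J$. A marked point ends the scan, so $J$ contains no marked point. We claim that at most one right chunk has points in $J$, which makes the choice of $e$ possible.

Suppose instead that $J$ contains $p\in C$ and $p'\in C'$, where the right chunk $C$ was opened before the right chunk $C'$. Both are closed by Observation \ref{obs:closed}, so the fringe of $C'$ is marked. Let $B'\supseteq B$ be the block in which $C'$ was opened. By the same observation, $p$ was already present in $B'$ at that time. Either $p$ was scanned and belongs to the fringe of $C'$, or the scan stopped at a fringe point $b$ with $p<b<p'$. In both cases the interval $J$ contains a marked point, a contradiction. The argument for left chunks is symmetric.

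For (i), the block in question is contained in the block $B'$ in which $C'$ was opened. By Observation \ref{obs:closed}, $C$ was closed at that time. By the choice of the class of $C'$, no point of $C$ lies in the territory of $C'$. This territory reaches the right end of $B'$, so the points of $C$ in $B'$ lie to its left.

For (ii), let $W(B)$ be the total weight of the kept points in $B$, and put
\[
\Psi=\sum_B\max\{W(B)-q,\,0\},
\]
where the sum is over the current blocks. Initially $\Psi=0$. Keeping a point increases $\Psi$ by at most $1$. Closing a chunk marks at most $q$ points and so increases $\Psi$ by at most $q^2$. This happens at most $N/q^2$ times. The total increase is therefore at most $2N$.

When $z$ is promoted, it lies outside both territories of its block. So both scans reached weight $q$, the fringe of the right chunk lies to the right of $z$, and the fringe of the left chunk lies to its left. Both new blocks thus have weight at least $q$, and $\Psi$ decreases by exactly $q$. As $\Psi\ge0$, there are at most $2N/q$ promotions.
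\end{IEEEproof}

\begin{remark}
The two classes on each side let a new chunk accept points that fall between the last few points of a closed chunk. The marks prevent a third chunk from being interleaved with these two. They are affordable because only $q$ points are marked for every $q^2$ points kept.
\end{remark}

\section{The Coloring Algorithm}
\label{sec:main}
\subsection{Coloring one class}
We now combine the two previous sections. Each chunk receives a pool when it is opened, and is then colored from that pool by an algorithm for $q^2$ points.

\begin{lemma}
\label{lem:class}
Let $q\ge4$ and $n\ge q^2$. Suppose that we have a $(q^2,g)$-algorithm with $g\le q^2$, and put $k=6g+\lceil400\log n\rceil$. Run Split$(q)$ on at most $n$ points. Then the points of any one class can be colored on arrival from $[k]$ so that, at all times, their coloring is unique-maximum within every block.
\end{lemma}
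\begin{IEEEproof}
By symmetry we consider a class of right chunks. In this proof, ``point'' and ``chunk'' refer to this class only. By Lemma \ref{lem:split}(i), the points in any block appear chunk by chunk from left to right, in the order in which the chunks were opened.

For a point $p$, let $\view(p)$ be the set of the largest colors of the intervals $[u,p]$, where $u\le p$ ranges over the points in the current block of $p$. This set may change with time.

\emph{The rule.} When a chunk $C$ is opened in a block $B$, let $p_C$ be the rightmost point in $B$, and let $S_C$ be the value of $\view(p_C)$ at that moment. If $B$ has no point, let $S_C=\emptyset$. Apply Lemma \ref{lem:pool} to $S_C$ to obtain a pool $P_C$ of size $g$. Color the points of $C$ by a separate copy of the $(q^2,g)$-algorithm, using the $i$th smallest element of $P_C$ in place of the color $i$.

\emph{Intervals that meet several chunks.} Let $I$ be an interval inside a block, and let $C$ be the last opened chunk with a point in $I$. Suppose that $I$ also contains points outside $C$, and let $u$ be the leftmost of these. By Lemma \ref{lem:split}(i), all of them were present when $C$ was opened, and they lie to the left of its territory. The point $p_C$ also lies to the left of that territory, and $u\le p_C$. Hence the points of $I$ outside $C$ are exactly the points of $[u,p_C]$, and they were the points of $[u,p_C]$ when $C$ was opened. Consequently,
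\begin{equation}
\label{eq:old}
\text{the largest color among the points of $I$ outside $C$ belongs to $S_C$.}
\end{equation}

\emph{The pools exist.} Let $\tau(p)\in[n]$ be the position of $p$ in the order of arrival. We show by induction on time that
\begin{equation}
\label{eq:inv}
\Phi(\view(p))\le k+2k\,\tau(p)\qquad\text{for every point }p.
\end{equation}
If (\ref{eq:inv}) holds when $C$ is opened, then $\Phi(S_C)\le3kn$. Since $k\le407n$ and $n\ge2$, we have $3kn\le2^{11}n^2\le n^{13}$. Thus $29\log\Phi(S_C)\le377\log n$, and Lemma \ref{lem:pool} applies.

Now take $p\in C$ at any later time. Let $c\in P_C$ be the largest color among the points of $C$ lying at or to the left of $p$. Consider an interval $[u,p]$ in the block of $p$. If $u\in C$, its largest color is an element of $P_C$ that is at most $c$. If $u\notin C$, the interval contains all points of $C$ up to $p$. By (\ref{eq:old}), its largest color is then either $c$ or an element of $S_C$ greater than $c$. So $\view(p)\subseteq S_C[P_C,c]$, and
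\[
\Phi(\view(p))\le\Phi(S_C)+2k .
\]
Either $S_C=\emptyset$, or $p_C$ arrived before $p$. In both cases $\Phi(S_C)\le k+2k(\tau(p)-1)$, which proves (\ref{eq:inv}).

\emph{The maximum is unique.} We use induction on the number of chunks with points in an interval $I$ inside a block. Let $C$ be the last opened of them. Among the points of $C$ in $I$, the largest color occurs once and belongs to $P_C$. If $I$ has other points, their largest color occurs once by induction, and it belongs to $S_C$ by (\ref{eq:old}). Since $P_C\cap S_C=\emptyset$, the largest color in $I$ occurs once.
\end{IEEEproof}

\subsection{A recurrence}
The promoted points are handled by repeating the construction with larger colors.

\begin{mybox}{Color($n,q$)}
\textbf{Input:} A stream of at most $n$ points, and a $(q^2,g)$-algorithm with $g\le q^2\le n$.

\textbf{Set-up:} Let $s=\lfloor\log n/\log(q/2)\rfloor+1$ and $k=6g+\lceil400\log n\rceil$. Each level $i\in[s]$ runs its own copy of Split$(q)$. Give each of the $4s$ pairs (level, class) its own set of $k$ consecutive colors, with higher levels receiving larger colors.

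\textbf{When a point arrives:}
\begin{itemize}
\item Give it to level $1$. Whenever level $i$ promotes it, give it to level $i+1$.
\item At the level that keeps it, color it by the rule of Lemma \ref{lem:class}, using the colors of its level and class.
\end{itemize}
\end{mybox}

\begin{theorem}
\label{thm:rec}
For integers $q\ge4$ and $n\ge q^2$,
\[
f(n)\le4\left(\left\lfloor\frac{\log n}{\log(q/2)}\right\rfloor+1\right)\Big(6f(q^2)+\lceil400\log n\rceil\Big).
\]
\end{theorem}
\begin{IEEEproof}
Run Color$(n,q)$ with $g=f(q^2)$. By Lemma \ref{lem:split}(ii), at most $n(2/q)^i$ points are promoted by level $i$. This is less than $1$ for $i=s$, so every point is kept at some level, and at most $4sk$ colors are used.

Let $I$ be an interval containing a point, and let $i$ be the highest level that has kept a point of $I$. Every wall of level $i$ was kept at a higher level, so $I$ lies within one block of level $i$. The largest color in $I$ is reserved for a single class of level $i$. By Lemma \ref{lem:class}, it occurs once in $I$.
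\end{IEEEproof}

\subsection{The main result}
\begin{theorem}
\label{thm:main}
There is a deterministic online algorithm that maintains a unique-maximum, and hence conflict-free, coloring of points on a line, and that has used at most
\[
\log n\cdot2^{O(\sqrt{\log\log n})}
\]
colors after $n$ arrivals, for every $n\ge8$. It does not need to know $n$, and it spends time polynomial in $n$ on the $n$th point.
\end{theorem}
\begin{IEEEproof}
First suppose that $n$ is known. Let $r\ge4$ be a power of two, and for $j\ge1$ put
\[
G_j=f\big(2^{r^j}\big)\big/r^{j+1}.
\]
Theorem \ref{thm:rec} with $q=4$ and $f(16)\le16$ gives $f(2^r)\le4(r+1)(96+400r)\le2120r^2$. So $G_1\le2120$.

For $j\ge2$, apply Theorem \ref{thm:rec} to $2^{r^j}$ points with $q=2^a$, where $a=r^{j-1}/2\ge2$. The number of levels is at most $r^j/(a-1)+1\le3r^j/a=6r$. Hence
\[
f\big(2^{r^j}\big)\le24r\Big(6f\big(2^{r^{j-1}}\big)+400r^j\Big),
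\]
that is, $G_j\le144G_{j-1}+9600$. This implies $G_j+68\le144(G_{j-1}+68)$, and therefore $G_j\le16\cdot144^j$ for all $j\ge1$.

Given $n\ge8$, let $L=\lceil\log n\rceil$, $j=\lceil\sqrt{\log L}\rceil\ge2$ and $r=2^j$. Then $L\le r^j=2^{j^2}\le2^{2j-1}L$, and so
\begin{equation}
\label{eq:explicit}
f(n)\le16\cdot144^j\,r^{j+1}\le8\cdot1152^{\,j}\,L .
\end{equation}
The bound is attained by nesting $j$ applications of Color, with distinct colors used inside the innermost chunks.

If $n$ is not known, give the first $16$ points distinct colors. For $i\ge3$, let epoch $i$ consist of the arrivals with numbers in $(2^{2^{i-1}},2^{2^i}]$. Color each epoch separately, with fresh colors, by the above algorithm for $2^{2^i}$ points. The combined coloring is unique-maximum by Observation \ref{obs:union}. If the $n$th arrival is in epoch $i$, then $2^i<2\log n$. By (\ref{eq:explicit}), the number of colors used so far is at most
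\[
16+\sum_{l=3}^{i}8\cdot1152^{\lceil\sqrt l\rceil}\,2^l\le16+16\cdot1152^{\lceil\sqrt i\rceil}\,2^i=\log n\cdot2^{O(\sqrt{\log\log n})}.
\]

Finally, in each application of Color an arrival passes through at most $s$ levels, opens at most two chunks at each, and makes one recursive call. Opening a chunk takes one scan of a block and the computation of one pool. The running time is therefore polynomial.
\end{IEEEproof}

\subsubsection*{Comparison with known results}
With $q$ constant, Theorem \ref{thm:rec} recovers the $O(\log^2n)$ bound of \cite{Chen}. One further application, with $\log q$ of order $\sqrt{\log n}$, already gives $O(\log^{3/2}n)$. For any fixed $j$, the proof of Theorem \ref{thm:main} gives $O(\log^{1+1/j}n)$. In particular, no lower bound of the form $\Omega(\log^{1+\epsilon}n)$ with constant $\epsilon>0$ can hold, even for algorithms restricted to unique-maximum colorings. Unlike the $O(\log n)$ algorithms of \cite{Chen,BCS,BCOS}, ours uses no randomness, no information about future points, and no recoloring.

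\section{Online Pliable Index Codes and the $t$-Requests Case}
\label{sec:trequest}
Let $n$ messages be placed at distinct points of a line. In the \emph{interval PICOD problem with $t$ requests}, there is a receiver for every nonempty set $I$ of consecutive messages. This receiver knows all messages outside $I$, and must decode some $\min(t,|I|)$ messages of $I$. As usual, the indices it decodes are determined by the code. The \emph{length} of a code is the number of symbols broadcast, each from the message alphabet.

An \emph{online linear code} receives the messages one at a time, in arbitrary positions, and fixes the column of the encoding matrix for each message on arrival. Rows may be added later, with zeros in the earlier columns. After every arrival, the matrix must serve all receivers of the current instance.

As in \cite{KMK}, the $t$-requests case is handled by a \emph{$t$-strong} conflict-free coloring \cite{HKS}. In our setting, this means that every set $I$ of consecutive points has at least $\min(t,|I|)$ colors that occur in it exactly once. The converse below uses the nesting argument of \cite{SSK}.

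\begin{theorem}
\label{thm:picod}
Let $1\le t\le n$ and $n\ge8$. There is a deterministic online $t$-strong conflict-free coloring of intervals with $t\log n\cdot2^{O(\sqrt{\log\log n})}$ colors. Consequently, over every field, the interval PICOD problem with $t$ requests has an online linear code of this length. Conversely, every code for this problem, linear or not, online or not, has length at least
\[
t+\lceil t/2\rceil\,\lfloor\log(n/t)\rfloor .
\]
\end{theorem}
\begin{IEEEproof}
Give each arriving point a label in $[2t-1]$ that differs from the labels of the nearest $t-1$ points on each side. Two points with the same label then have at least $t-1$ points between them, and later arrivals preserve this. So every set $I$ of consecutive points contains at least $\min(t,|I|)$ different labels. Color the points of each label by a separate copy of the algorithm of Theorem \ref{thm:main}, with disjoint sets of colors. Each label present in $I$ contributes a color that occurs once in $I$, so the coloring is $t$-strong.

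For the code, the server sends the sum of the messages of each color, as in \cite{KMK}. If a color occurs once in $I$, the receiver of $I$ knows all other terms of that sum and recovers the remaining one. The column of a message depends only on its color, so the code is online.

For the converse, let $d=\lfloor\log(n/t)\rfloor$, and let $I_0$ be a set of $t2^d$ consecutive messages. For $i=0,\dots,d-1$, the receiver of $I_i$ decodes some $t$ messages. Let $I_{i+1}$ be a half (left or right) of $I_i$ containing at most $t/2$ of them, and let $D_i$ be the set of those outside $I_{i+1}$. Put $D_d=I_d$. This set has $t$ messages, all of which are decoded by its receiver.

The sets $D_0,\dots,D_d$ are disjoint, and $D_i\cup\dots\cup D_d\subseteq I_i$ for every $i$. Fix the values of all messages outside their union. The codeword then determines the messages in $D_0$, next those in $D_1$, and so on, because at step $i$ everything outside $I_i$ is known. Hence the length is at least $\sum_i|D_i|\ge t+\lceil t/2\rceil d$.
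\end{IEEEproof}

For any fixed $\epsilon>0$ and $t\le n^{1-\epsilon}$, our online codes are thus within a factor $2^{O(\sqrt{\log\log n})}$ of the best offline nonlinear codes. For $t=1$, the converse also gives the familiar lower bound of $\lfloor\log n\rfloor+1$ colors.

\section{Discussion}
\label{sec:discussion}
We have shown that the number of colors needed for deterministic online conflict-free coloring of intervals is $\log^{1+o(1)}n$. We have not shown that $O(\log n)$ colors suffice, and this remains open. The remaining factor arises because every round of the recursion loses a constant: there are four classes, a pool fills only part of its range of colors, and chunks of size $q^2$ buy a reduction of only $q/2$ in the number of points. We have made no attempt to optimize these constants.

It would also be interesting to extend the method to halfplanes and congruent disks, for which randomized online algorithms with $O(\log n)$ colors are known \cite{CKS,BCOS}. Lemma \ref{lem:pool} involves no geometry, but the decomposition of Section \ref{sec:chunks} relies on a block having only two ends.

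\begin{thebibliography}{99}
\bibitem{BF} S. Brahma and C. Fragouli, ``Pliable index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015.
\bibitem{KMK} P. Krishnan, R. Mathew, and S. Kalyanasundaram, ``Pliable index coding via conflict-free colorings of hypergraphs,'' arXiv:2102.02182.
\bibitem{ELRS} G. Even, Z. Lotker, D. Ron, and S. Smorodinsky, ``Conflict-free colorings of simple geometric regions with applications to frequency assignment in cellular networks,'' \emph{SIAM J. Comput.}, vol.~33, no.~1, 2003.
\bibitem{SF} L. Song and C. Fragouli, ``A polynomial-time algorithm for pliable index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.
\bibitem{Chen} K. Chen, A. Fiat, H. Kaplan, M. Levy, J. Matou\v{s}ek, E. Mossel, J. Pach, M. Sharir, S. Smorodinsky, U. Wagner, and E. Welzl, ``Online conflict-free coloring for intervals,'' \emph{SIAM J. Comput.}, vol.~36, no.~5, 2007. Preliminary version by Fiat et al.\ in \emph{Proc. SODA}, 2005.
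\bibitem{Survey} S. Smorodinsky, ``Conflict-free coloring and its applications,'' in \emph{Geometry---Intuitive, Discrete, and Convex}, Springer, 2013; arXiv:1005.3616.
\bibitem{BCOS} A. Bar-Noy, P. Cheilaris, S. Olonetsky, and S. Smorodinsky, ``Online conflict-free colouring for hypergraphs,'' \emph{Combin. Probab. Comput.}, vol.~19, no.~4, 2010.
\bibitem{BCS} A. Bar-Noy, P. Cheilaris, and S. Smorodinsky, ``Deterministic conflict-free coloring for intervals: From offline to online,'' \emph{ACM Trans. Algorithms}, vol.~4, no.~4, 2008.
\bibitem{CSS} P. Cheilaris, S. Smorodinsky, and M. Sulovsk\'y, ``The potential to improve the choice: List conflict-free coloring for geometric hypergraphs,'' in \emph{Proc. SoCG}, 2011.
\bibitem{HKS} E. Horev, R. Krakovski, and S. Smorodinsky, ``Conflict-free coloring made stronger,'' in \emph{Proc. SWAT}, 2010.
\bibitem{SSK} Tulasi Sowjanya B., V. Subramanian, and P. Krishnan, ``Bounding the optimal length of pliable index coding via a hypergraph-based approach,'' arXiv:2208.10389.
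\bibitem{CKS} K. Chen, H. Kaplan, and M. Sharir, ``Online conflict-free coloring for halfplanes, congruent disks, and axis-parallel rectangles,'' \emph{ACM Trans. Algorithms}, vol.~5, no.~2, 2009.
\end{thebibliography}

\end{document}
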